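\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}
\usepackage{framed}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\conv}{\mathop{\mathrm{conv}}}
\newcommand{\R}{\mathbb{R}}

\title{Extended Formulations for Sparsity Matroids\\ by Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Iwata, Kamiyama, Katoh, Kijima and Okamoto that base polytopes of $(k,\ell)$-sparsity matroids have compact extended formulations.
For a graph $G=(V,E)$, we write down a formulation with $(2|E|+1)|E| \leq |V|^2|E|$ inequalities, and with $(2|V|+1)|E|$ inequalities when $k \geq \ell$.
Both bounds come from one argument, in which each edge is split between its ends so as to minimize a sum of squares.
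\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a simple undirected graph, and $k,\ell$ are integers with $0 \leq \ell \leq 2k-1$.
For $X \subseteq V$, let $E(X)$ be the set of edges \emph{spanned} by $X$, that is, with both ends in $X$, and put
\[
b(X) = \max\{k|X|-\ell,\,0\}.
\]
An edge set $F \subseteq E$ is \emph{$(k,\ell)$-sparse} if $|F \cap E(X)| \leq b(X)$ for all $X \subseteq V$, and \emph{$(k,\ell)$-tight} if in addition $|F| = b(V)$.
The sparse sets are the independent sets of the \emph{$(k,\ell)$-sparsity matroid} of $G$, and the tight sets, when there are any, are its bases \cite{frank}.
The parameters $(1,1)$ give spanning trees, $(k,k)$ give unions of $k$ edge-disjoint spanning trees \cite{nashwilliams}, and $(2,3)$ give the minimally rigid graphs in the plane \cite{laman}.

Our object is the polytope
\[
P_{k,\ell}(G) = \conv(\{\chi_F \in \R^E \mid F \text{ is $(k,\ell)$-tight}\}),
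\]
where $\chi_F$ denotes the incidence vector of $F$.
For a vector $z$ and a set $S$ of its indices, we write $z(S)$ for the sum of the entries indexed by $S$.
The standard linear description of this polytope \cite{edmonds,frank} is\footnote{%
The bounds $x_e \leq 1$ are not listed in the preprint of \cite{ikkko}.
They do not affect the order of any size bound, but they are needed: consider $x=(2,1,0)$ on a triangle with $(k,\ell)=(1,0)$.}
\begin{equation}
P_{k,\ell}(G) =
\left\{
x \in [0,1]^E
\,\middle|\,
\begin{array}{l}
x(E(X)) \leq b(X) \quad \text{for all } X \subseteq V,\\
x(E) = b(V)
\end{array}
\right\}.
\label{eq:description}
\end{equation}

The aim of this paper is an elementary proof that the exponentially many inequalities in (\ref{eq:description}) can be replaced by a small system in additional variables.

A polytope $Q$ is an \emph{extended formulation} of a polytope $P$ if a linear projection maps $Q$ onto $P$.
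Its \emph{size} is its number of facets, which is at most the number of inequalities in any linear system defining it.
Martin \cite{martin} found a formulation of size $O(|V||E|)$ for spanning trees, and Pelleriti and Pokutta \cite{pelleriti} recently showed that for complete graphs this is optimal up to a polylogarithmic factor.
Aprile \cite{aprile} extended Martin's bound to regular matroids, whereas Rothvo\ss\ \cite{rothvoss} proved that some matroids require exponential size.
For $P_{k,\ell}(G)$, Iwata, Kamiyama, Katoh, Kijima and Okamoto \cite{ikkko} obtained size $O(|V||E|)$ when $k \geq \ell$ and size $O(|V|^2|E|)$ when $k \leq \ell$.

We know of two earlier proofs of this theorem, both starting from the linear description.\footnote{Our comparisons refer to the arXiv versions of \cite{ikkko} and \cite{ckww}.}
Iwata et al.\ design a randomized communication protocol for each of the two ranges.
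They need the orientation theorem of Hakimi \cite{hakimi} to run the protocols.
To turn the protocols into formulations they need a theorem of Faenza et al.\ \cite{faenza}, which rests on the factorization theorem of Yannakakis \cite{yannakakis}.
Conforti, Kaibel, Walter and Weltge \cite{ckww} gave a shorter proof, which covers general count matroids and sharpens the second bound to $O(|E|(|V|+|E|))$.
They describe an auxiliary subgraph polytope by total unimodularity, take the convex hull of some of its faces by a theorem of Balas \cite{balas}, and return to the matroid polytope by strong linear programming duality.

Our proof uses none of these theorems, and it needs no slack matrix or auxiliary polytope.
We state one linear system for all $k$ and $\ell$ and determine its projection directly.
One inclusion is obtained by adding up equations, and the other by minimizing a sum of squares.
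The proof occupies Sections~\ref{sec:orientation} and~\ref{sec:formulation}.
In Section~\ref{sec:description} we also prove (\ref{eq:description}), which both earlier proofs take as known, so that the theorem is derived from the definitions alone.

What we contribute is this shorter route; the orders of the bounds and the individual ideas are known.
Orienting the edges once for every root goes back to Martin \cite{martin} and was carried over to sparsity matroids in \cite{ikkko}.
Edges serve as roots in \cite{ckww}, and earlier in pebble game algorithms \cite{leestreinu}.
The sum of squares is borrowed from work on dense subgraphs by Danisch, Chan and Sozio \cite{danisch} and by Christiansen, van der Hoog and Rotenberg \cite{christiansen}, and its polymatroid form is due to Fujishige \cite{fujishige}.

\section{Fractional orientations}
\label{sec:orientation}

Let $x \in \R^E$.
A \emph{fractional orientation} of $x$ is a vector $y$ that has two entries $y_{uv}$ and $y_{vu}$ for each edge $e=\{u,v\}$, subject to
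\[
y_{uv} \geq 0, \qquad y_{vu} \geq 0, \qquad y_{uv} + y_{vu} = x_e.
\]
We view $y_{uv}$ as the part of $x_e$ directed from $u$ to $v$.
The \emph{in-degree} of $v$ is $\rho_y(v) = \sum_{u : \{u,v\} \in E} y_{uv}$.
Adding the in-degrees over a set $X \subseteq V$ gives
\begin{equation}
\rho_y(X) = x(E(X)) + \sum_{\substack{\{u,v\} \in E \\ u \notin X,\ v \in X}} y_{uv}.
\label{eq:count}
\end{equation}

The next statement is the well-known fractional counterpart of Hakimi's theorem.
Since no integrality is required, it can be proved by changing a single edge.

\begin{proposition}
\label{prop:orientation}
Let $x \in \R^E$ be non-negative, and let $m \in \R^V$ satisfy $x(E(X)) \leq m(X)$ for all $X \subseteq V$.
Then $x$ has a fractional orientation $y$ with $\rho_y \leq m$.
\end{proposition}

\begin{proof}
The fractional orientations of $x$ form a non-empty compact set.
Choose one, $y$, that minimizes $\sum_{v \in V} d(v)^2$, where $d = \rho_y - m$, and let $X = \{v \in V \mid d(v) > 0\}$.
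Suppose that $y_{uv} > 0$ for some $u \notin X$ and $v \in X$.
Moving a small amount $\varepsilon > 0$ from $y_{uv}$ to $y_{vu}$ changes the sum of squares by $2\varepsilon(d(u)-d(v)+\varepsilon) < 0$, a contradiction.
Hence the last sum in (\ref{eq:count}) vanishes, and
\[
d(X) = x(E(X)) - m(X) \leq 0.
\]
As $d$ is positive on $X$, the set $X$ is empty.
\end{proof}

\section{A formulation for sparsity matroids}
\label{sec:formulation}

If $E$ is empty, then $P_{k,\ell}(G)$ has at most one point and needs no inequality, so assume $E \neq \emptyset$.
Fix a family $\RR$ of non-empty vertex sets, called \emph{roots}, such that every edge contains a root and $k|R| \geq \ell$ for every root $R$.
We can always take the edges themselves as roots, and when $k \geq \ell$ we can take the single vertices instead.
For each root $R$, define $m_R \in \R^V$ by
\[
m_R(v) =
\begin{cases}
k - \ell/|R| & \text{if } v \in R,\\
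k & \text{otherwise.}
\end{cases}
\]
Since $m_R \geq 0$ and $m_R(X) = k|X| - \ell\,|X \cap R|/|R|$, we have
\begin{equation}
m_R(X) \geq b(X) \quad \text{for all } X \subseteq V, \quad \text{with equality if } R \subseteq X.
\label{eq:roots}
\end{equation}

\begin{framed}
\noindent
{\bf Formulation $Q$}

\medskip\noindent
The variables are $x \in \R^E$ and one vector $y^R$ for each root $R \in \RR$.
\begin{description}
\item[(a)] $x_e \leq 1$ for every edge $e$.
\item[(b)] $y^R$ is a fractional orientation of $x$ for every root $R$.
\item[(c)] $\rho_{y^R} = m_R$ for every root $R$.
\end{description}
\end{framed}

These conditions are linear and confine all variables to $[0,1]$, so they define a polytope $Q$.
There are $|E|$ inequalities in (a) and $2|\RR||E|$ in (b), and all other constraints are equations.

It remains to check that every point of $P_{k,\ell}(G)$ extends to a point of $Q$, and that every point of $Q$ has its $x$-part in $P_{k,\ell}(G)$.

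\subsection{Feasibility}
\label{sec:feasibility}

Let $x \in P_{k,\ell}(G)$ and let $R$ be a root.
By (\ref{eq:description}) and (\ref{eq:roots}), $x(E(X)) \leq b(X) \leq m_R(X)$ for all $X \subseteq V$.
Proposition~\ref{prop:orientation} gives a fractional orientation $y^R$ of $x$ with $\rho_{y^R} \leq m_R$.
Equality holds at every vertex, because $\rho_{y^R}(V) = x(E) = b(V) = m_R(V)$.
Thus $x$ extends to a point of $Q$.

\subsection{Correctness}
\label{sec:correctness}

Let $(x,(y^R)_{R \in \RR}) \in Q$.
By (a) and (b), $x \in [0,1]^E$.
If $X \subseteq V$ spans no edge, then $x(E(X)) = 0 \leq b(X)$.
Otherwise $X$ contains a root $R$, and (\ref{eq:count}), (c) and (\ref{eq:roots}) give
\[
x(E(X)) \leq \rho_{y^R}(X) = m_R(X) = b(X),
\]
with equality when $X = V$.
Hence $x \in P_{k,\ell}(G)$ by (\ref{eq:description}).

So $Q$ is an extended formulation of $P_{k,\ell}(G)$ of size at most $(2|\RR|+1)|E|$.
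The two choices of roots yield the theorem of Iwata et al., with explicit constants that do not depend on $k$ and $\ell$.

\begin{theorem}
\label{thm:main}
For every simple undirected graph $G=(V,E)$ and all integers $k,\ell$ with $0 \leq \ell \leq 2k-1$, the polytope $P_{k,\ell}(G)$ has an extended formulation of size at most $(2|E|+1)|E| \leq |V|^2|E|$.
If $k \geq \ell$, it also has one of size at most $(2|V|+1)|E|$.
\qed
\end{theorem}

For $k=\ell=1$ with single vertices as roots, $Q$ is essentially Martin's formulation of the spanning tree polytope \cite{martin}.
For $(k,\ell)=(2,3)$, condition (c) asks for in-degree $1/2$ at both ends of the root edge and in-degree $2$ elsewhere.

\section{The linear description}
\label{sec:description}

For completeness we prove (\ref{eq:description}).
The argument is the usual uncrossing for matroid polytopes, in the form familiar from pipage rounding \cite{calinescu}.

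\begin{proof}[Proof of (\ref{eq:description})]
Let $P'$ be the polytope on the right-hand side.
By definition, its integer points are the incidence vectors of the tight edge sets.
It therefore suffices to show that a non-integral $x \in P'$ is not an extreme point of $P'$.

Call an edge $e$ \emph{fractional} if $0 < x_e < 1$, and a vertex set $X$ \emph{full} if $x(E(X)) = b(X)$.
Let $X$ be an inclusion-minimal set that is full and spans a fractional edge; one exists because $V$ has both properties.
Since $x(E(X))$ is an integer, $X$ spans two distinct fractional edges $e$ and $f$.

Let $Y$ be a full set that spans $e$ or $f$.
The sets $X$, $Y$, $X \cap Y$ and $X \cup Y$ all span that edge, so each such set $Z$ has $|Z| \geq 2$ and $b(Z) = k|Z|-\ell$.
Using $x \geq 0$, we get
\begin{align*}
x(E(X \cap Y))
&\geq x(E(X)) + x(E(Y)) - x(E(X \cup Y))\\
&\geq b(X) + b(Y) - b(X \cup Y) = b(X \cap Y).
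\end{align*}
Thus $X \cap Y$ is full, and $X \subseteq Y$ by minimality.
Every full set therefore spans both of $e,f$ or neither.
It follows that the two points $x \pm \varepsilon(\chi_{\{e\}} - \chi_{\{f\}})$ lie in $P'$ for small $\varepsilon > 0$, so $x$ is not extreme.
\end{proof}

The same proofs apply to the convex hull of all sparse sets, which is the polytope considered in \cite{ckww}.
It is described by (\ref{eq:description}) without the equation.
The only new case in the proof above is that no full set spans a fractional edge, and then one fractional coordinate can be perturbed alone.
In $Q$, replace (c) by $\rho_{y^R} \leq m_R$, and in Sections~\ref{sec:feasibility} and~\ref{sec:correctness} keep only the corresponding inequalities.
This adds $|\RR||V|$ inequalities, which is at most $2|\RR||E|$ once isolated vertices are deleted.
The base polytope is a face of this polytope, so the bounds of Theorem~\ref{thm:main} hold for it up to a constant factor even when $G$ has no tight edge set.

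\end{document}
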